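\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
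\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}

\title{Compact families of polarised K\"ahler manifolds via Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove analogues of the Kodaira embedding theorem and of the existence of the Hilbert scheme for compact K\"ahler manifolds with a good minimal model. A Hodge structure of weight two replaces the ample line bundle. For such manifolds, this determines the loci in the moduli space of constant scalar curvature K\"ahler metrics along which families can be compactified.
\end{abstract}

\maketitle

\section{Introduction}

The moduli theory of projective manifolds rests on two facts. A compact K\"ahler manifold with an integral K\"ahler class embeds in projective space, and the submanifolds of projective spaces move in countably many compact families. Algebraic structures on moduli spaces, and their compactifications, are built from these families.

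For an arbitrary K\"ahler class neither fact is available, although moduli spaces still exist. Fujiki constructed one for non-uniruled manifolds \cite{Fu84}. Dervan--Naumann \cite{DN}, extending work of Fujiki--Schumacher \cite{FS}, constructed a Hausdorff complex space $\M$ parametrising the pairs $(X,\alpha)$ for which the K\"ahler class $\alpha$ contains a constant scalar curvature K\"ahler (cscK) metric. These spaces are glued from germs of deformations, so their construction gives no information at infinity. Dervan--Naumann ask whether $\M$ can be compactified and given an algebraic structure, and whether these questions have an analogue for non-projective manifolds.

We address the last question by proving K\"ahler versions of the two facts above. Let $W$ be a rational Hodge structure of weight two, not necessarily polarisable. A \emph{$W$-polarisation} of a compact K\"ahler manifold $X$ is a morphism of Hodge structures
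$$w: W\to H^2(X,\Q)$$
such that $w(W^{1,1}_\R)$ contains a K\"ahler class. For $W=\Q(-1)$ this amounts to a rational ample class. In general a K\"ahler class $\alpha$ determines a $W_\alpha$-polarisation, where $W_\alpha\subset H^2(X,\Q)$ is the smallest Hodge substructure whose real span contains $\alpha$.

By a \emph{compact family} we mean a surjective morphism $\scP\to B$ of compact connected manifolds in Fujiki's class $\mathcal C$, with a dense Zariski open set $B^\circ\subset B$ over which it is smooth with connected fibres. Its \emph{members} are the fibres over $B^\circ$.

We call $X$ \emph{admissible} if it has a normal bimeromorphic model which fibres over a projective variety, with general fibre a compact K\"ahler variety with log terminal singularities and numerically trivial canonical class. The fibre may be a point, so projective manifolds are admissible. By the Iitaka fibration, so is every compact K\"ahler manifold with a good minimal model. The abundance conjecture predicts that this includes all non-uniruled ones. We refer to \cite{CHP} for threefolds, and to the preprints \cite{OAI,HuL}, which we do not use, for recent work in all dimensions. Our main result is as follows.

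\begin{theorem}\label{main}
For each $W$ there are countably many compact families $\scP_i\to B_i$ with the following property. Every admissible compact K\"ahler manifold $X$ with a $W$-polarisation $w$ is isomorphic to a member of one of them, in such a way that the monodromy fixes $w(W)$ pointwise.
\end{theorem}

In particular $X$ embeds in one of countably many compact manifolds in class $\mathcal C$ which depend only on $W$. These replace the projective spaces. Only $W$ is fixed here, and the rest of the Hodge structure of $X$ is free to vary.

The main difficulty lies in fibrations by complex tori. These need not have multisections, and the $2$-forms in $W$ need not come from a map to any fixed manifold. The compact families therefore have to be built. We show that such a fibration is, up to generically finite maps, a twist of a fibration with a section. The twisting class lies in a Hodge structure obtained from $W$ by linear algebra. The untwisted fibration is determined by algebraic data, and by the theorem of Cattani--Deligne--Kaplan the locus where this Hodge structure stays constant is algebraic. Over that locus the twisting class extends to the total space, and we twist the total space by it. The singular Beauville--Bogomolov decomposition \cite{BGL} then gives Theorem \ref{main} up to bimeromorphic equivalence. To pass to isomorphisms, we extend blow-downs across the boundary of a compact family.

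The theorem gives a criterion for a local family to come from a compact one. As in \cite{DN}, a \emph{polarised family} is a smooth proper family with a flat section of $R^2f_*\R$ which is K\"ahler on each fibre.

\begin{theorem}\label{criterion}
Let $(\X,\alpha)\to S$ be a polarised family of admissible manifolds over a connected complex manifold. The following are equivalent.
\begin{enumerate}[(i)]
\item The Hodge structures $W_{\alpha_s}$, for $s\in S$, are all isomorphic.
\item Locally on $S$ there are a proper surjection $S'\to S$ with $S'$ irreducible, a compact family $\scP\to B$ with a flat real class $\alpha_{\scP}$ over $B^\circ$, and a holomorphic map $S'\to B$, such that the pullbacks of $(\X,\alpha)$ and $(\scP,\alpha_\scP)$ are isomorphic over a dense Zariski open subset of $S'$ lying over $B^\circ$.
\end{enumerate}
\end{theorem}

Write $\M_W\subset\M$ for the set of $(X,\alpha)$ with $W_\alpha\cong W$. The projective part of $\M$, with $\alpha$ rational up to scale, is $\M_{\Q(-1)}$.

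\begin{corollary}\label{moduli}
The admissible points of $\M_W$ are all represented by members of countably many compact families, with $\alpha$ invariant under monodromy. Conversely, a polarised family of cscK manifolds over a Zariski open subset of a compact connected manifold maps into a single $\M_W$.
\end{corollary}

Thus the spaces one should try to compactify are the $\M_W$, with class $\mathcal C$ in place of algebraic varieties. Fixing only the K\"ahler class is not enough (Example \ref{k3}).

We should be clear about what is not proved. Like the Hilbert scheme, our families are parameter spaces. Their boundary fibres are not canonical, and we say nothing about which of their members are cscK. We also do not treat arbitrary uniruled manifolds. That case includes the projectivisations of all vector bundles on a fixed K\"ahler manifold, and so is tied to the compactification of their moduli, for which see \cite{Zh}.

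\subsection*{Earlier work}
Fujiki and Campana proved that the subspaces of a \emph{given} space in class $\mathcal C$ move in countably many compact families \cite{Fu78,Fu79,Fu82,Ca80}. Theorem \ref{main} supplies the ambient spaces. The implication (ii)$\Rightarrow$(i) of Theorem \ref{criterion} is a consequence of the theorem of the fixed part. It is the principle behind Campana's isotriviality theorem for non-projective fibres \cite{Ca06} (see also \cite{MP}). The new implication is its converse.

Twisting torus fibrations goes back to Kodaira's work on elliptic surfaces. It was developed by Nakayama, and by Claudon--H\"oring--Lin \cite{CHL}, who used it to deform K\"ahler manifolds to projective ones. Hacon--Wang have recently obtained such algebraic approximations for all minimal K\"ahler varieties \cite{HW}. Those deformations are local and move $W$, whereas ours fix $W$ and have compact total space. The reduction in Section \ref{sec:bim} follows the methods of Fujiki \cite{Fu83} and Campana, and we claim no novelty for the decomposition used there.

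\vspace{3mm}\noindent{\bf Outline:} Section \ref{sec:prelim} collects what we need on cycle spaces and Hodge theory. Section \ref{sec:tori} treats torus fibrations. Section \ref{sec:construction} proves the results stated above.

\vspace{3mm}\noindent{\bf Notation:} A \emph{variety} is an irreducible reduced compact complex space in class $\mathcal C$, unless it is called quasi-projective. A \emph{fibration} is a surjective morphism of varieties with irreducible general fibre. A subset of a variety is \emph{large} if it lies in no countable union of proper subvarieties, and a \emph{very general} point is one outside such a union. Fibre products are replaced by their main components. Hodge structures are pure and rational, and need not be polarisable. A \emph{variation} is a variation of Hodge structure whose monodromy preserves a lattice.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fujiki's class}
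Products, irreducible analytic subsets, meromorphic images and generically finite covers of varieties are varieties. Every variety has a modification which is a compact K\"ahler manifold. The cohomology of a smooth variety has a Hodge structure. For a fibration of smooth varieties, every monodromy invariant class on a general fibre extends to the total space \cite{De2,Fu80}; this is the \emph{invariant cycle theorem}.

\begin{theorem}\label{cycles}\leavevmode
\begin{enumerate}[(i)]
\item \cite{Fu78,Fu79,Fu82,Ca80} The reduced Douady space and the cycle space of a variety have countably many irreducible components, and each is a variety.
\item \cite{Fu78,Fu82} Let $\X\to S$ be proper, with $\X$ the image of a K\"ahler manifold under a proper map. Over a relatively compact open subset of $S$, the irreducible components of the relative Douady space are proper over the base.
\item \cite{Ca85} A fibration $X\to Y$ of smooth varieties factors through a meromorphic map $X\dashrightarrow Z$ over $Y$ which is the Albanese map on general fibres. Here $Z$ is a variety which is a smooth family of tori over a dense Zariski open subset of $Y$.
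\end{enumerate}
\end{theorem}

We use the following familiar form of Kodaira's projectivity criterion.

\begin{lemma}\label{moishezon}
Let $\pi:Z\to Y$ be a fibration of smooth varieties with $Y$ projective. Suppose $\theta\in H^2(Z,\Q)$ is K\"ahler on a general fibre and $\theta^{2,0}$ is pulled back from $Y$. Then $Z$ is Moishezon.
\end{lemma}

\begin{proof}
Write $\theta=\beta+\pi^*(\sigma+\bar\sigma)$, with $\beta$ of type $(1,1)$ and $\sigma$ of type $(2,0)$. Let $d$ be the fibre dimension and $v\in\Q_{>0}$ the fibre integral of $\theta^d$. Then $\pi_*\theta^{d+1}=\pi_*\beta^{d+1}+(d+1)v(\sigma+\bar\sigma)$. Hence
$$\theta-\frac{\pi^*\pi_*\theta^{d+1}}{(d+1)v}$$
is rational of type $(1,1)$. A multiple is the class of a line bundle $L$ which is ample on a general fibre. The sheaves $\pi_*L^m$ are coherent and $Y$ is projective. So $L^m\otimes\pi^*H$ is big for $m$ large and $H$ sufficiently ample.
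\end{proof}

\subsection{Hodge structures}
We fix a countable set $\scH$ of isomorphism classes of Hodge structures. We require it to contain $\Q(1)$ and to be closed under tensor products, duals, subquotients, and sums in a given weight. Any $W$ belongs to such a set, since a Hodge structure has countably many substructures. We also fix a countable field $k\subset\R$ over which the projection $U_\R\to U_\R^{p,p}$ is defined, for every $U\in\scH$ of even weight $2p$.

\begin{definition}
A variety is \emph{of type $\scH$} if, on some smooth model, $H^2$ has a Hodge substructure $W\in\scH$ such that $W^{1,1}_\R$ contains a big class.
\end{definition}

\begin{lemma}\label{type}
Let $X$ be of type $\scH$. Then every model of $X$ is dominated by a compact K\"ahler manifold with a $W$-polarisation, for some $W\in\scH$. Meromorphic images and generically finite covers of $X$ are of type $\scH$.
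\end{lemma}

\begin{proof}
Big classes pull back to big classes under generically finite maps. On a suitable modification, a big class becomes the sum of a K\"ahler class and an effective $\R$-divisor \cite[Theorem 3.4 and its proof]{DP}. Adding classes of divisors to $W$ gives a quotient of $W\oplus\Q(-1)^r$. This proves everything except the claim about images.

For that, let $f:X'\to Z$ be a surjection of compact K\"ahler manifolds of relative dimension $d$, and let $\alpha\in W_\R$ be K\"ahler on $X'$. If $\omega$ is K\"ahler on $Z$ then $\alpha-\delta f^*\omega$ is K\"ahler for small $\delta>0$. So $f_*\alpha^{d+1}$ is big, and it lies in the image of $W^{\otimes(d+1)}(d)$.
\end{proof}

K\"ahler classes polarise variations only over $\R$, and the next lemma shows that this causes no harm. Let $B^\circ$ be a dense Zariski open subset of a compact connected manifold $B$.

\begin{lemma}\label{hodge}
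Let $\bH$ be a variation on $B^\circ$ with a real polarisation.
\begin{enumerate}[(i)]
\item There is a rationally polarisable variation $\bH_0$ on the same local system, such that $\bH_0$ and $\bH$ are isomorphic as real variations.
\item For very general $b$, every Hodge substructure $U\subset\bH_b$ with $U\in\scH$ is fixed pointwise by a subgroup of finite index in $\pi_1(B^\circ,b)$.
\end{enumerate}
\end{lemma}

By (i), the results of Schmid \cite{Sc} apply to $\bH$. Its monodromy is semisimple, and is quasi-unipotent along boundary divisors. The Hodge components of a flat section are flat, which is the \emph{theorem of the fixed part}.

\begin{proof}
(i) Let $q$ be the polarisation. The space of flat forms with the same symmetry as $q$ is defined over $\Q$, so it contains a rational form $q'$ close to $q$. Write $q'=q(T\cdot,\cdot)$, with $T$ flat, self-adjoint and close to the identity. The power series $c=T^{1/2}$ satisfies $q'=q(c\cdot,c\cdot)$. Define $\bH_0$ by pulling back the Hodge filtration by $c$.

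(ii) By the theorem of the fixed part, the space $C$ of flat homomorphisms $\bH\to\bH_0$ is a Hodge structure. Evaluation $C\otimes\bH\to\bH_0$ is a morphism of variations. The image $U_1$ of $C\otimes U$ is a Hodge substructure of $\bH_{0,b}$, so it is polarisable. It contains the subspace $U$, since $C$ contains the identity. Its isomorphism class belongs to a countable list which is independent of $b$.

The inclusion of $U_1$ is a Hodge class at $b$ in the polarisable variation $\Hom(U_1,\bH_0)$. By Cattani--Deligne--Kaplan \cite[Theorems 1.1 and 1.5]{CDK}, each of the countably many components of the locus of Hodge classes is finite over $B^\circ$, and the closure of its image in $B$ is analytic. Remove all such images which are not dense. At the remaining points every Hodge class lies on a component which is a finite cover of $B^\circ$, so it has finite monodromy orbit.
\end{proof}

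\subsection{Countably bounded classes}

\begin{definition}
A class of varieties is \emph{countably bounded} if there are countably many varieties $P_i$ such that each member is bimeromorphic to a subvariety of some $P_i$.
\end{definition}

The Moishezon varieties form such a class. The property passes to countable unions and to finite products. It also passes to subvarieties of the chosen models in the $P_i$, and to meromorphic images in products of members, by the lemma below.

We often use \emph{induction on the base}. If the objects of interest are fibres of countably many families, it suffices to treat the very general fibres of an arbitrary such family. Indeed the other fibres lie in countably many families with bases of smaller dimension.

\begin{lemma}\label{closure}
The meromorphic images of the members of a countably bounded class form a countably bounded class. So do their generically finite covers.
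\end{lemma}

\begin{proof}
Let $X\subset P_i$ and let $X\dashrightarrow X'$ be dominant. Sending a general point of $X'$ to the closure of its fibre gives a generically injective meromorphic map from $X'$ to the cycle space of $P_i$. Theorem \ref{cycles}(i) gives the first claim.

A generically finite cover $X'$ of $X$ is bimeromorphic to the Grauert--Remmert compactification of a connected finite \'etale cover of $X\setminus D$. Here $D$ is a proper analytic subset containing the singular locus. The pairs $(X,D)$ are fibres of countably many families $(\X,\mathcal D)\to B$ with $\X$ and $B$ varieties. By induction on the base, we may restrict to a smooth Zariski open set $B^\circ$ over which $\X^\circ=\X\setminus\mathcal D$ is smooth and topologically locally trivial. After base change by $\X\to B$, we may assume that $\X^\circ\to B^\circ$ has a section. Then
$$\pi_1(\X^\circ)=\pi_1(X\setminus D)\rtimes\pi_1(B^\circ),$$
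and these groups are finitely generated. The subgroup $N$ defining $X'$ is therefore normalised by a subgroup $\Gamma$ of finite index in $\pi_1(B^\circ)$. The cover defined by $N\rtimes\Gamma$ extends to a finite cover of $\X$, which contains a subvariety bimeromorphic to $X'$. Only countably many covers arise.
\end{proof}

\section{Torus fibrations}\label{sec:tori}

A \emph{torus fibration} is a fibration $\pi:Z\to Y$ of smooth varieties, with $Y$ projective, which restricts to a smooth family of complex tori $Z^\circ\to Y^\circ$ over a dense Zariski open set. We shrink $Y^\circ$ freely, and all resolutions are isomorphisms over $Y^\circ$. We write $g$ for the fibre dimension. The groups $H_1(Z_y,\Q)$ form a variation $V$ of type $\{(-1,0),(0,-1)\}$. We consider the condition
\begin{equation}\label{star}
\parbox{0.8\textwidth}{there are a Hodge substructure $W\subset H^2(Z,\Q)$ with $W\in\scH$, and a class $\alpha\in W^{1,1}_\R$ which is K\"ahler on the fibres over $Y^\circ$.}\tag{$*$}
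\end{equation}
It holds if $Z$ is of type $\scH$, as a big class on a torus is K\"ahler. This section proves:

\begin{theorem}\label{tori}
The total spaces of torus fibrations satisfying \eqref{star} form a countably bounded class.
\end{theorem}

By Lemma \ref{closure}, we may always make a generically finite base change.

We also need quotients. A subvariation $V'\subset V$ defines a family of subtori $J'$ acting on $Z^\circ$. A cycle close to an orbit maps to a Stein open subset of $Z^\circ/J'$, so it is again an orbit. Thus the orbits fill a Zariski open subset of a component of the cycle space of $Z$. Resolving this component gives a torus fibration $Z/V'$, with a meromorphic quotient map $Z\dashrightarrow Z/V'$.

\subsection{Splitting the fibres}
We first show that the non-algebraic part of the fibres does not degenerate.

\begin{proposition}\label{split}
There are countably many pairs $(S,\V)$, with $S$ a projective manifold and $\V$ a variation on $S$ with a real polarisation, for which the following holds. After base change, any $Z$ satisfying \eqref{star} is generically finite over $Z_1\times_YZ_2$, where $Z_1,Z_2$ are torus fibrations and
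\begin{enumerate}[(i)]
\item $Z_1$ satisfies \eqref{star} for some $W$ whose restriction to a fibre is of type $(1,1)$;
\item $Z_2$ satisfies \eqref{star}, and its variation is $\phi^*\V$ for a morphism $\phi:Y\to S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Perturbing $\alpha$, we may assume $\alpha\in W_k$. Let $\Lambda$ be the first integral homology of a fibre. Let $W_0\subset\wedge^2\Lambda_\Q^*$ and $\alpha_0$ be the restrictions of $W$ and $\alpha$. There are countably many triples $(\Lambda,W_0,\alpha_0)$, where $W_0$ carries its Hodge structure. Fix one.

Let $G\subset GL(\Lambda_\Q)$ be the algebraic group fixing $W_0$ pointwise. Let $D$ be the set of complex structures $I$ in the Siegel space of $\alpha_0$ for which $W_0\to\wedge^2\Lambda^*_\Q$ is a morphism of Hodge structures. Take $I\in D$. The circle $e^{tI}$ preserves $W_{0,\R}$, so it normalises $G_\R\subset Sp(\alpha_0)$. Hence $G$ is reductive, with Cartan involution $\mathrm{Ad}(I)$. The circle acts trivially on the connected centre of $G^0$, which is therefore compact.

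Any $I'\in D$ has the form $pIp^{-1}$ with $p$ positive, self-adjoint and symplectic. Then $p^2=I'I^{-1}$. This fixes $W_0$, since $I$ and $I'$ both act on it by the Weil operator. As $G$ is algebraic, all real powers of $p$ lie in $G(\R)$. Thus $D$ is the symmetric space of $G$. It is a complex submanifold of the Siegel space, since the circle preserves its tangent space at $I$.

Choose a neat subgroup $\Gamma$ of finite index in $G(\Q)\cap GL(\Lambda)$, contained in the derived group of $G^0$. Then $S^\circ=\Gamma\backslash D$ is smooth and quasi-projective \cite{BB}. It carries a tautological variation $\mathbb T$, polarised by $\alpha_0$. After a finite \'etale cover of $Y^\circ$ we have $V=\phi^*\mathbb T$, where $\phi:Y^\circ\to S^\circ$ is algebraic by \cite{Bo}. Let $S$ be a smooth projective compactification of $S^\circ$ with normal crossing boundary, and blow up $Y$ so that $\phi$ extends to $Y\to S$.

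The isotypic components of the rational local system $\mathbb T$ are subvariations. Indeed the circle defining the Hodge structure on the algebra of flat endomorphisms is connected, so it fixes the central idempotents. Let $\mathbb T^+$ be the largest complex local subsystem contained in $F^0$. It is unitary. Let $\mathbb T_2$ be the sum of the isotypic components whose complexifications meet $\mathbb T^+$ non-trivially, and let $\mathbb T_1$ be the sum of the others.

The $(2,0)$-part of a flat $2$-form on $\mathbb T_1$ is flat. Through the polarisation it gives a flat endomorphism with image in $F^0$, so it vanishes. Thus flat real $2$-forms on $\mathbb T_1$ are of type $(1,1)$.

The vectors fixed by all unipotent elements of $\Gamma$ form a rational subrepresentation whose complexification contains $\mathbb T^+$. It meets each isotypic component of $\mathbb T_2$, hence contains $\mathbb T_2$. As $\Gamma$ is neat, the local monodromies on $S$ are unipotent, so they act trivially on $\mathbb T_2$. By Griffiths' removable singularity theorem (see \cite{Sc}), $\mathbb T_2$ extends to a variation $\V$ on $S$.

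Put $Z_1=Z/\phi^*\mathbb T_2$ and $Z_2=Z/\phi^*\mathbb T_1$. Let $q$ be either quotient map, of relative dimension $d$. The classes $q_*(w_0\cdots w_d)$ with $w_i\in W$ span a member of $\scH$, and $q_*\alpha^{d+1}$ is K\"ahler on the fibres. This gives \eqref{star}. The restrictions of these classes to a fibre are $\Gamma$-invariant, so for $Z_1$ they are of type $(1,1)$.
\end{proof}

\subsection{Fibres which do not degenerate}
Fix one of the pairs $(S,\V)$. For $\phi:Y\to S$, put
$$V=\phi^*\V,\qquad \L=(V\otimes\O_Y)/F^0,\qquad J=\L/V_\Z.$$
Given $\xi\in H^1(Y,V_\R)$, reglue $J$ using the translations by a \v Cech cocycle for $\xi$. This gives a smooth family of tori $J^\xi\to Y$, and the construction commutes with pullback. The polarisation $\alpha_0$ defines a closed form $\frac12\alpha_0(dx,dx)$ in flat fibre coordinates $x$. This form is of type $(1,1)$, positive on the fibres and invariant under flat translations. Hence $J^\xi$ is a compact K\"ahler manifold.

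We use Deligne's Hodge theory with coefficients \cite[Section 2]{Zu}. For a morphism $\pi:Z\to Y$ from a compact K\"ahler manifold, $H^1(Z,\pi^*V)$ has a functorial Hodge structure of weight zero. The projection to its $(-1,1)$-part is the natural map to $H^1(Z,\pi^*\L)$. Passing to a K\"ahler modification, the same holds for smooth varieties.

\begin{lemma}\label{albanese}
Let $\pi:Z\to Y$ be a torus fibration with variation $V=\phi^*\V$. There is a rational class $u\in H^1(Z,\pi^*V)$ which restricts to the identity in $H^1(Z_y,V_y)=\End V_y$ for general $y$. For any such $u$ we have
$$u-u^{0,0}=\pi^*\xi\qquad\text{with }\xi\in H^1(Y,V_\R),$$
and $Z$ is generically finite over $J^{m\xi}$ for some integer $m>0$.
\end{lemma}

\begin{proof}
Replace $Z$ by a K\"ahler modification. By the decomposition theorem for K\"ahler morphisms \cite{Sa,Vi}, the intersection complex of $R^1\pi_*\R|_{Y^\circ}$, suitably shifted, is a direct summand of $R\pi_*\R$. As $V$ is a local system on all of $Y$, this summand is $V_\R^*[-1]$. So a real class $u$ exists, and hence a rational one.

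We claim that a class vanishing on a general fibre comes from $Y$. By the Leray sequence it suffices to show, for a small ball $\Delta\subset Y$, that a class $x\in H^1(\pi^{-1}\Delta,\R)$ vanishing on a general fibre is zero. Over $\Delta^\circ=\Delta\cap Y^\circ$, it is the pullback of a class on $\Delta^\circ$. The group $H_1(\Delta^\circ)$ is generated by meridians of the boundary. A multiple of each meridian lifts to a loop which is contractible in $\pi^{-1}\Delta$. So $x$ vanishes over $\Delta^\circ$, and hence vanishes.

The identity has type $(0,0)$, so the claim gives $\xi$. Choose $m$ with $mu$ integral. The classes $mu$ and $m\pi^*\xi$ have the same image in $H^1(Z,\pi^*\L)$. In terms of cocycles, there are local holomorphic sections $f_i$ of $\pi^*\L$ with
$$f_i-f_j=m\pi^*\xi_{ij}-(mu)_{ij}.$$
Modulo $V_\Z$ these define a holomorphic map $Z\to J^{m\xi}$ over $Y$. It induces $\pm m$ on the first homology of a general fibre, so it is generically finite.
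\end{proof}

\begin{proposition}\label{smoothcase}
The fibrations $Z_2$ of Proposition \ref{split} form a countably bounded class.
\end{proposition}

\begin{proof}
By Lemmas \ref{albanese} and \ref{closure} we may assume $Z_2=Z=J^{\xi_0}$ for some $\xi_0$, as \eqref{star} is preserved by pushing forward along a fibrewise isogeny. We now make a better choice of $u$.

Averaging over the fibres preserves types of forms and cohomology classes. So each class in $H^{p,q}(Z)$ is represented by a closed $(p,q)$-form $a$ which is invariant under local flat translations. The $V^*$-valued form $v\mapsto\iota_va$ is then closed, of total type $(p,q)$. This defines a morphism of Hodge structures
$$\kappa:H^2(Z,\Q)\to H^1(Z,\pi^*V^*).$$
It is well defined and rational because it is the component of degree one along $J$ of the pullback by the action $J\times_YZ\to Z$.

Products of $g-1$ classes in $W$ restrict to flat sections of $\wedge^{2g-2}V^*=\wedge^2V(-g)$. Contracting these with $\kappa$ gives a morphism
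$$W^{\otimes g}(g)\to H^1(Z,\pi^*V),$$
whose image $U'$ lies in $\scH$. Now $\alpha_0^{g-1}$ corresponds to a non-zero multiple of $\alpha_0^{-1}$, where $\alpha_0$ here denotes the restriction of $\alpha$ to a fibre. So the image of $\alpha^{\otimes g}$ restricts to a non-zero multiple of the identity. Restriction is defined over $\Q$, so we may choose $u\in U'$. Then $u-u^{0,0}\in U'_k$. Since $\pi^*$ is injective, Lemma \ref{albanese} shows that $Z$ is generically finite over some $J^\xi$ with
\begin{equation}\label{small}
\xi\in U_k,\qquad U\subset H^1(Y,V)\text{ a Hodge substructure in }\scH.
\end{equation}

It remains to bound these $J^\xi$. The pairs $(Y,\phi)$ are fibres of countably many smooth projective families $\Y\to B$, over smooth quasi-projective bases, with morphisms $\Phi:\Y\to S$. By induction on the base, take $Y=\Y_b$ with $b$ very general.

Lemma \ref{hodge}(i) provides a projective abelian scheme over $S$ with the same local system as $\V$ and an isomorphic real variation. Up to Tate twist, $H^1(\Y_b,\Phi^*\V)$ is a natural summand of $H^2$ of its pullback to $\Y_b$. So these groups form a variation on $B$ with a real polarisation, and they satisfy the invariant cycle theorem.

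By Lemma \ref{hodge}(ii), $U$ becomes invariant on one of the countably many finite \'etale covers of $B$. For each cover, fix a smooth projective compactification $\bar\Y$ of the total space to which $\Phi$ extends. Then the class $\xi$ in \eqref{small} is the restriction of a class $\tilde\xi$ in the countable set $H^1(\bar\Y,\Phi^*\V)\otimes k$. Thus $J^\xi$ is a submanifold of one of the countably many compact K\"ahler manifolds $J^{\tilde\xi}\to\bar\Y$.
\end{proof}

\subsection{Fibrations in abelian varieties}
The fibres of $Z_1$ may degenerate. We classify such fibrations, up to generically finite maps, by an invariant that makes no reference to the singular fibres.

Fix $Y$ and a variation $V$ on some $Y^\circ$, with a rational polarisation $\theta_0$. A \emph{$V$-torsor} is a torus fibration $Z\to Y$ together with an identification of its rational variation with $V$. By \cite[4.4.3]{De2}, $V$ comes from a projective abelian scheme $A^\circ\to Y^\circ$. Any smooth projective compactification $A\to Y$ is a $V$-torsor.

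By the invariant cycle theorem, each $V$-torsor has a rational class $\theta$ restricting to $\theta_0$ on the fibres. It also has a real $(1,1)$-class $\beta$ which does so, for instance $\theta^{1,1}$. Let $K(Z)\subset H^2(Z,\Q)$ be the kernel of restriction to a general fibre. The Leray spectral sequence gives a map
$$e:K(Z)\to\varinjlim_{Y^\circ}H^1(Y^\circ,V^*).$$
Its kernel consists of the classes which are pulled back from the base over some $Y^\circ$.

\begin{lemma}\label{HV}
The kernel of $e$ is a Hodge substructure, whose $(2,0)$-part is pulled back from $Y$. The image $H_V$ of $e$, with its quotient Hodge structure, is independent of $Z$.
\end{lemma}

\begin{proof}
Let $v$ be the fibre integral of $\theta_0^g$. A class $x\in K(Z)_\R$ lies in $\ker e$ if and only if $x-\pi^*\pi_*(x\beta^g)/v$ vanishes on some $Z^\circ$. This holds if and only if that class is a combination of vertical divisors. The operator used here preserves types, which gives the first claim.

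Put $E(Z)=e(K(Z)^{p,q})$ for fixed $p,q$. Let $Z'$ be another $V$-torsor, and let $Q$ be a smooth model of $Z\times_YZ'$ with projections $r,r'$. Then
$$E(Q)=E(Z)\oplus E(Z').$$
Indeed one inclusion follows by pulling back. For the other, the map $x\mapsto r_*(x\cdot r'^*\beta'^g)$ preserves types and sends $K(Q)_\R$ to $K(Z)_\R$. It induces $v$ times the first projection on $H^1(Y^\circ,V^*\oplus V^*)$. The second factor is treated in the same way.

Let $Z_\pm$ be the quotients of $Q$ defined by the maps $V\oplus V\to V$, $(x,x')\mapsto x\pm x'$. They are $V$-torsors. The map $Q\dashrightarrow Z\times_YZ_-$ is a fibrewise isogeny, so pullback and pushforward identify the spaces $E$ of its source and target. That is,
$$E(Z)\oplus E(Z')=\{(a+d,-d): a\in E(Z),\ d\in E(Z_-)\}.$$
Hence $E(Z')=E(Z_-)\subset E(Z)$, and equality follows by symmetry.
\end{proof}

We can therefore define
$$\epsilon(Z)=e(\theta-\beta)\ \in\ H_{V,\R}\big/\big(H_V+H^{1,1}_{V,\R}\big),$$
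which is independent of $\theta$ and $\beta$. It commutes with generically finite base change. It also commutes with restriction to a very general member of a family of subvarieties covering $Y$.

\begin{lemma}\label{injective}
If $\epsilon(Z)=c\,\epsilon(Z')$ with $c\in\Q^*$, then some variety is generically finite over both $Z$ and $Z'$.
\end{lemma}

\begin{proof}
Multiplying the identification of the variation of $Z'$ with $V$ by $c$ multiplies $\theta'-\beta'$ by $c^2$ and $e$ by $c^{-1}$. So we may assume $c=1$.

Let $s_\pm:Q\dashrightarrow Z_\pm$ be the quotient maps. By the parallelogram law, the rational class
$$s_+^*\theta_++s_-^*\theta_--2r^*\theta-2r'^*\theta'$$
lies in $K(Q)$. The same combination of the classes $\beta$ lies in $K(Q)^{1,1}_\R$. Applying $e$ to the difference gives
$$\epsilon(Z_+)+\epsilon(Z_-)=2\epsilon(Z),\qquad\epsilon(Z_+)-\epsilon(Z_-)=2\epsilon(Z').$$
Hence $\epsilon(Z_-)=0$, and we may choose $\theta_-$ and $\beta_-$ with $e(\theta_--\beta_-)=0$. By Lemma \ref{HV}, $\theta_-^{2,0}$ is pulled back from $Y$. By Lemma \ref{moishezon}, $Z_-$ is Moishezon, so it has a subvariety which is generically finite over $Y$. A component of its preimage in $Q$ dominating $Y$ is generically finite over both $Z$ and $Z'$.
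\end{proof}

We next show that all values of the invariant occur, up to rational multiples.

\begin{lemma}\label{surjective}
After a generically finite base change, for every $\zeta\in H_{V,\R}$ there is a $V$-torsor $P$ with $\epsilon(P)=c[\zeta]$ for some $c\in\Q^*$.
\end{lemma}

\begin{proof}
\emph{An equivariant model.} After base change and a change of lattice, $A^\circ$ is principally polarised and has a theta divisor. Alexeev's moduli stack of stable semiabelic pairs is proper \cite{Al}. So after a further base change, $A^\circ$ extends to a semiabelian scheme $G\to Y$, and also to a flat projective $Y$-scheme with an action of $G$ extending the translations. We may assume that $Y\setminus Y^\circ$ is a simple normal crossing divisor. Let $\pi:A\to Y$ be the functorial resolution of this projective scheme. As $G$ is smooth over $Y$, it acts on $A$.

Let $j:Y^\circ\to Y$ be the inclusion. The bundle $\Lie G$ is the quotient by $F^0$ of Deligne's canonical extension of $V$ \cite[Chapter VI]{FC}. Hence local sections of $j_*V_\R$ define holomorphic sections of $\Lie G$.

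\emph{The twist.} By Lemma \ref{HV} we may assume $\zeta=e(\sigma+\bar\sigma)$ with $\sigma\in K(A)^{2,0}$. The sheaf $R^2\pi_*\O_A$ is locally free \cite[Theorem 2.6]{Ko}. The section of it defined by $\bar\sigma$ vanishes on $Y^\circ$, hence everywhere. So $\bar\sigma$ vanishes on a resolution of each component of each fibre of $\pi$. By \cite[8.2.7]{De3}, the class $\sigma+\bar\sigma$ vanishes on every fibre.

This class therefore defines an element of $H^1(Y,R^1\pi_*\R)$. Thus $\zeta$ is the restriction of a class in $H^1(Y,j_*V_\R^*)$. Identify $V^*$ with $V$ by $\theta_0$, and represent the class by a cocycle $(v_{ij})$. Regluing $A$ by the automorphisms $\exp(tv_{ij})$ gives a smooth family of compact manifolds $A^t$, $t\in\C$, with $A^0=A$. For small rational $t\neq0$, the manifold $P=A^t$ is K\"ahler by Kodaira--Spencer. It is a $V$-torsor.

\emph{A $(1,1)$-class on $P$.} Consider the closed semipositive $(1,1)$-form $\omega=\frac12\theta_0(dx,dx)$ on $A^\circ$. It is well known to have finite mass on $A$, and we recall why. A positive rational multiple of $\omega$ is the Chern form of the canonical metric $h$ on a symmetric rigidified line bundle $M$. Extend $M$ to $A$ and choose a smooth metric $h_0$ on it. Let $s$ define the boundary of $Y$, with $|s|\le\frac12$. The isomorphism $[2]^*M\cong M^4$ is algebraic, so $|\log([2]^*h_0/h_0^4)|\le-C\log|s|$. As $[2]$ preserves the fibres, Tate's telescoping sum gives the same bound for $|\psi|$, where $h=h_0e^{-\psi}$. Thus $\psi+C\log|s|$ is quasi-plurisubharmonic and bounded above. It extends to $A$, which gives the finiteness.

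By the Skoda--El Mir theorem, the extension of $\omega$ by zero is a closed current on $A$. It is invariant under the gluing maps. So it defines a closed $(1,1)$-current on $P$, whose class we take as $\beta$.

\emph{The invariant.} Over $Y^\circ$, choose smooth local sections $w_i$ of $V_\R$ with $w_i-w_j=tv_{ij}$. The forms $dw_i$ glue to a closed form $dw$ representing $\pm t\zeta$. Translation by the $w_i$ identifies $P^\circ$ smoothly with $A^\circ$, and then $\beta$ is represented by
$$\omega\pm\theta_0(dw,dx)+\tfrac12\theta_0(dw,dw).$$
The class of $\omega$ on $A^\circ$ is rational. Hence $e(\theta-\beta)=\pm t\zeta+\rho$ with $\rho$ a rational class on $Y^\circ$. The other two terms lie in $H_{V,\R}$, so $\rho\in H_V$. Thus $\epsilon(P)=\pm t[\zeta]$.
\end{proof}

\begin{proposition}\label{abeliancase}
The fibrations $Z_1$ of Proposition \ref{split} form a countably bounded class.
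\end{proposition}

\begin{proof}
Write $Z=Z_1$, and choose a rational class $\theta\in W$ close to $\alpha$. As $W$ restricts to type $(1,1)$, the restriction $\theta_0$ of $\theta$ is a polarisation. The class $\theta-\theta^{1,1}$ lies in $(W\cap K(Z))_k$.

Let $A$ be a smooth projective compactification of the abelian scheme of $V$. The Hodge structure $K(A)$ is polarisable, so the surjection $K(A)\to H_V$ splits. Lifting $e(W\cap K(Z))$, we obtain
$$U\subset K(A)\text{ in }\scH,\qquad\tau\in U_k,\qquad\epsilon(Z)=[e(\tau)].$$

The data consisting of $A\to Y$, $Y^\circ$ and the polarised abelian scheme structure are algebraic. They are fibres of countably many algebraic families $\A\to\Y\to B$ of such data, with $\A$ and $\Y$ smooth and projective over a smooth quasi-projective $B$. For each family, make the following countably many constructions. For each finite \'etale cover of $B$, choose a smooth projective compactification $\bar\A\to\bar\Y$ of the pulled back family. For each $\tilde\tau\in K(\bar\A)_k$, use Lemma \ref{surjective} to choose a torsor $P_{\tilde\tau}$, over a generically finite cover $\bar\Y'$ of $\bar\Y$, whose invariant is a non-zero rational multiple of $[e(\tilde\tau)]$.

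By induction on the base, take $A=\A_b$ with $b$ very general, also with respect to these choices. By Lemma \ref{hodge}(ii), $U$ is invariant on one of the covers. By the invariant cycle theorem, $\tau$ extends to a class $\tilde\tau\in H^2(\bar\A,k)$. This class vanishes on a smooth torus fibre, so $\tilde\tau\in K(\bar\A)_k$.

Let $Y'\to Y$ be a component of the corresponding fibre of $\bar\Y'$. The invariants of $P_{\tilde\tau}|_{Y'}$ and $Z\times_YY'$ agree up to a factor in $\Q^*$. By Lemma \ref{injective}, $Z$ is dominated by a generically finite cover of a subvariety of $P_{\tilde\tau}$. Lemma \ref{closure} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
In Proposition \ref{split}, $Z$ dominates both $Z_1$ and $Z_2$. So it is generically finite over a subvariety of the product of any bimeromorphic models of them. Apply Propositions \ref{smoothcase} and \ref{abeliancase}, and Lemma \ref{closure}.
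\end{proof}

\section{Construction of the compact families}\label{sec:construction}

We use the following theorem of Bakker--Guenancia--Lehn.

\begin{theorem}\cite[Theorem A]{BGL}\label{BGL}
A compact K\"ahler variety with log terminal singularities and numerically trivial canonical class has a finite cover, \'etale over its smooth locus, of the form $T\times\prod F_j$. Here $T$ is a torus, and each $F_j$ is an irreducible Calabi--Yau or irreducible symplectic variety.
\end{theorem}

We absorb elliptic curves into $T$, and count two-dimensional Calabi--Yau factors as symplectic. Each $F_j$ has rational singularities, and its resolutions have $h^{1,0}=0$. In the Calabi--Yau case they have $h^{2,0}=0$. In the symplectic case $H^{2,0}$ is spanned by a form which is non-degenerate on the smooth locus of $F_j$.

\subsection{Symplectic and Calabi--Yau fibres}
For a variety $F$, let $T(F)$ be the smallest Hodge substructure of $H^2$ of a smooth model whose complexification contains $H^{2,0}$. It is a bimeromorphic invariant. The next lemma is a form of the local Torelli theorem (compare \cite{BL}).

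\begin{lemma}\label{torelli}
The irreducible symplectic varieties $F$ with $T(F)\in\scH$ fall into countably many bimeromorphic classes.
\end{lemma}

\begin{proof}
There are countably many closed smooth manifolds, and the space of complex structures on each is second countable. So countably many Kuranishi families contain all compact K\"ahler manifolds. In each, the condition on $T(F)$ leaves countably many possibilities for the line $H^{2,0}$. Let $N$ be the analytic locus where $H^{2,0}$ is spanned by a given class $\sigma$. By the Lindel\"of property, it suffices to prove the following: if the fibre over $0\in N$ is a resolution $\tilde F\to F$, then all nearby fibres are bimeromorphic to $F$.

As $F$ has rational singularities, the resolution extends near $0$ to a morphism $\tilde{\mathcal F}\to\mathcal F$ onto a flat deformation of $F$ \cite[11.4]{KM}. Let $R\subset\mathcal F$ be the union of the locus over which this is not an isomorphism and the image of the degeneracy loci of the forms $\sigma_t$. It meets $F$ in codimension at least two. After shrinking $N$, all fibres of $\mathcal F$ are normal and meet $R$ in codimension at least two.

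Pull back to a disc $\Delta\to N$. The obstruction to lifting the relative form $\sigma_t$ to a holomorphic $2$-form on $\tilde{\mathcal F}_\Delta$ is the $(1,1)$-part of its Gauss--Manin derivative, which is zero. Away from $R$, the kernel of a lift defines a holomorphic vector field lifting $\partial/\partial t$. This extends to the normal space $\mathcal F_\Delta$, and its flow identifies the fibres. Every point near $0$ is joined to $0$ by a chain of discs, so we are done.
\end{proof}

\begin{lemma}\label{factors}
Consider varieties $X$ of type $\scH$ with a fibration $X\to Y$ onto a projective variety, such that a large set of fibres are bimeromorphic to irreducible Calabi--Yau or symplectic varieties. These form a countably bounded class.
\end{lemma}

\begin{proof}
By Lemma \ref{type} we may assume that $X$ and $Y$ are smooth, and that some $W\subset H^2(X,\Q)$ in $\scH$ contains a K\"ahler class in its real span.

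Suppose $W^{2,0}$ restricts to zero on a general fibre. The fibres have no holomorphic $1$-forms, so the forms in $W^{2,0}$ are pulled back from $Y$. Lemma \ref{moishezon}, applied to a rational class in $W$ near the K\"ahler class, shows that $X$ is Moishezon.

Otherwise $T(X_y)\in\scH$ for general $y$. By Lemma \ref{torelli}, a large set of fibres are bimeromorphic to one manifold $\tilde F$ from a countable list. Some component $C$ of the relative cycle space of $X\times\tilde F\to Y$ then contains graphs of bimeromorphic maps $\tilde F\dashrightarrow X_y$ for a large set of $y$. Such graphs are Zariski open in $C$ over the smooth locus of $X\to Y$.

For fixed $y$ these graphs are isolated. Indeed a disc of them gives a meromorphic map $\psi:\Delta\times\tilde F\dashrightarrow X_y$. Let $\sigma$ be the generically non-degenerate $2$-form on $X_y$. The contraction of $\psi^*\sigma$ with $\partial/\partial t$ restricts to holomorphic $1$-forms on $\tilde F$, so it vanishes. This forces $\partial\psi/\partial t=0$.

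Hence $C\to Y$ is generically finite, and $X\times_YC$ is bimeromorphic to $\tilde F\times C$ with $C$ Moishezon. Apply Lemma \ref{closure}.
\end{proof}

\subsection{Bimeromorphic boundedness}\label{sec:bim}

\begin{theorem}\label{bim}
The admissible varieties of type $\scH$ form a countably bounded class.
\end{theorem}

\begin{proof}
Let $X\to Y$ be a model as in the definition of admissibility. We spread out first the cover of Theorem \ref{BGL}, and then its projections.

Choose a dense Zariski open set $Y^\circ$ over which the smooth loci $X_y^{\mathrm{reg}}$ of the fibres form a topological fibre bundle $X^\circ$. We may take $Y^\circ$ to be an Artin neighbourhood. Then $Y^\circ$ is aspherical, and its fundamental group is an iterated extension of finitely generated free groups. In the exact sequence
$$1\to\pi_1(X_y^{\mathrm{reg}})\to\pi_1(X^\circ)\to\pi_1(Y^\circ)\to1,$$
the kernel is finitely generated and the quotient is good in Serre's sense. So the first map is injective on profinite completions \cite[I.2.6]{Se}. Equivalently, every subgroup of finite index in the kernel is cut out by one in $\pi_1(X^\circ)$.

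There are countably many such subgroups. So one of them defines the cover of Theorem \ref{BGL} for a large set of $y$. Replace $X$ by the corresponding normal finite cover, and $Y$ by the Stein factorisation. We may now assume that $X_y=T_y\times\prod_{j=1}^lF_{j,y}$ for a large set of $y$, with $l$ fixed.

Fix $j$. As for quotients of tori, any cycle near a fibre of $X_y\to F_{j,y}$ is again a fibre. These fibres therefore form a connected component of the cycle space of $X_y$. For a large set of $y$ they lie in a single component of the relative cycle space of $X\to Y$. Let $X_j$ be a resolution of that component, and change base to the Stein factorisation of $X_j\to Y$. The universal cycle over $X_j$ maps bimeromorphically to $X$, because it does so over a large set of $y$. We obtain a dominant map $X\dashrightarrow X_j$ over $Y$ which, for a large set of $y$, is bimeromorphic to the projection onto $F_{j,y}$. Repeat this for each $j$, shrinking the large set each time.

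Theorem \ref{cycles}(iii), applied to smooth models, gives a dominant map to a torus fibration $Z\to Y$ which realises the projections to $T_y$. The map
$$X\dashrightarrow Z\times X_1\times\dots\times X_l$$
is generically finite onto its image, and dominates each factor. By Lemma \ref{type}, all factors are of type $\scH$. We conclude by Theorem \ref{tori} and Lemmas \ref{factors} and \ref{closure}.
\end{proof}

\begin{remark}
The Hodge-theoretic hypothesis is also necessary. By resolution and induction on dimension, the $P_i$ defining a countably bounded class may be taken to be compact K\"ahler manifolds. All members of the class are then of type $\scH$, for $\scH$ generated by the $H^2(P_i,\Q)$.
\end{remark}

\subsection{Blowing down in compact families}
To pass from bimeromorphic models to the manifolds themselves, we use Fujiki's contraction theorem.

\begin{theorem}\cite[Theorem 2]{Fu75}\label{contraction}
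Let $A$ be an effective Cartier divisor on a complex space, and let $f:A\to A'$ be proper and surjective. Suppose $\O_A(-A)$ is $f$-ample and $R^1f_*\O_A(-nA)=0$ for all $n>0$. Then $f$ extends to a proper modification of the ambient space which is an isomorphism away from $A$.
\end{theorem}

\begin{lemma}\label{blowdown}
Let $\X\to B$ and $C\to B$ be compact families, smooth over $B^\circ$. Let $E\subset\X$ be a prime divisor with a meromorphic map $f:E\dashrightarrow C$ over $B$. Suppose that over $B^\circ$ the map $f$ is a $\pr^r$-bundle, on whose fibres $E$ has degree $-1$. Then the smooth blow-down of $\X^\circ$ along $f$ is a Zariski open subset of a variety.
\end{lemma}

\begin{proof}
We modify $\X$ over $\partial=B\setminus B^\circ$, which we may take to be a divisor, until Theorem \ref{contraction} applies.

Over $B^\circ$ we have $E=\pr(f_*\O_E(-E))$. Resolve $f$ and apply Hironaka's Chow lemma to this projectivisation. After blowing up $\X$ over $\partial$, we may then assume that $E$ is smooth, that $f$ is a morphism, and that $\O_E(-aE+D)$ is $f$-ample. Here $a>0$, and $D$ is a divisor on $E$ over $\partial$. We may also assume that the components of $E$ over $\partial$ are smooth. Blowing these up in $\X$ leaves $E$ unchanged. After doing so and adjusting $D$, it is the restriction of a Cartier divisor on $\X$ over $\partial$, again written $D$. We may add multiples of $\partial$ to $D$ freely.

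We use one operation. Let $A$ and $D'$ be effective Cartier divisors such that $D'|_A$ is Cartier. On the blow-up of $A\cap D'$, the strict transform of $A$ is a Cartier divisor isomorphic to $A$. Its conormal bundle is $\O_A(-A+D')$.

Now let $A$ be a Cartier divisor supported on $E$, with no embedded components. Say that \emph{$f$ lifts to $A$} if, near each fibre of $f$, local coordinates on $C$ lift to functions on $A$. We claim that if $f$ lifts to $A$, and $m$ is given, then $f$ lifts to $mA$ after finitely many operations in which $D'$ is a multiple of $\partial$.

The obstruction to lifting a function from $nA$ to $(n+1)A$ lies in $R^1f_*\O_A(-nA)$. Filter $\O_A(-nA)$ by coherent $\O_E$-modules. Over $B^\circ$ these are positive line bundles on the fibres $\pr^r$, so their first direct images are coherent and supported over $\partial$. Hence the obstruction sheaf is killed by $t^c$, where $t$ is a local equation of $\partial$, and $c$ is uniform by compactness. Pulling back under the operation with $D'=c\partial$ multiplies the obstruction by $t^{cn}$, and so kills it. The claim follows by induction on $n$.

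Apply the claim with $A=E$, so that $f$ lifts to $aE$. Make $D$ effective, and apply the operation to $aE$ and $D$. We obtain a Cartier divisor $A\cong aE$ to which $f$ lifts, with $\O_A(-A)$ relatively ample. By Serre vanishing there is an $m$ with $R^1f_*\O_A(-nA)=0$ for all $n\geq m$. Operations with multiples of $\partial$ change the conormal bundle only by a pullback from $B$, so they preserve these properties. By the claim we may therefore assume that $f$ lifts to $mA$.

The lifted coordinates make $f_*\O_{mA}$ locally a coherent $\O_C$-algebra. So $A'=(C,f_*\O_{mA})$ is a complex space, and Theorem \ref{contraction} applies to $mA\to A'$. The normalisation of the contraction is a variety. Over $B^\circ$ it is the smooth blow-down, since both are normal and contract the same fibres.
\end{proof}

\begin{proposition}\label{biregular}
The smooth varieties in a countably bounded class are isomorphic to members of countably many compact families.
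\end{proposition}

\begin{proof}
Call a class of smooth varieties \emph{embedded} if its members are isomorphic to subvarieties of countably many varieties. By Theorem \ref{cycles}(i), resolution and induction on the base, this is equivalent to the conclusion. The same argument shows that the members of a countably bounded class have smooth models which form an embedded class.

A bimeromorphic map of compact complex manifolds is a composite of blow-ups and blow-downs with smooth centres \cite[Theorem 0.3.1]{AKMW}. So it suffices to show that one such step takes an embedded class $\scS$ to an embedded class.

For blow-ups, the pairs consisting of $X\in\scS$ and a submanifold move in countably many compact families, and we blow up the total spaces.

For blow-downs, let $X\subset P$ be in $\scS$, with exceptional divisor $f:E\to C$. The fibres of $f$ embed $C$ in the Douady space of $P$. Hence $X$, $E$, $C$ and the graph of $f$ are all submanifolds of countably many varieties, and they move together in countably many compact families. It is a Zariski open condition that the graph defines a $\pr^r$-bundle with normal degree $-1$. By induction on the base, Lemma \ref{blowdown} applies. The blow-down of $X$ is a subvariety of the variety it produces.
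\end{proof}

\subsection{Families of polarised manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\scH$ containing $W$. By Theorem \ref{bim} and Proposition \ref{biregular}, the manifolds in question are members of countably many compact families $\scP\to B$.

After shrinking $B^\circ$, the second cohomology of the fibres is a subvariation of that of a K\"ahler modification of $\scP$. So it has a real polarisation. By Lemma \ref{hodge}(ii), on a very general member $w(W)$ is fixed by a subgroup of finite index in $\pi_1(B^\circ)$. We add to our list the compactified base changes to all finite \'etale covers of $B^\circ$, and conclude by induction on the base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (i). Over a small ball in $S$, the class $\alpha$ maps to zero in $H^2(\X,\O_\X)$, so it is represented by a closed real $(1,1)$-form. This can be made positive near a given fibre. We may therefore assume that $\X$ is K\"ahler, and shrink $S$ so that Theorem \ref{cycles}(ii) applies.

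Take the families $\scP_i\to B_i$ of Theorem \ref{main} for $W=W_{\alpha_s}$. Consider the relative Douady spaces of $\X\times\scP_i\to S\times B_i$. They have countably many components, each proper over $S$. The graphs of isomorphisms from fibres of $\X$ to members of $\scP_i$ form a Zariski open subset.

For each $s$, some component contains such a graph which carries $\alpha_s$ to a monodromy invariant class $\alpha_\scP$. By Baire's theorem one of these components, $S'$, maps onto $S$. The two families are isomorphic over a dense Zariski open subset of $S'$, which is connected. The flat classes $\alpha$ and $\alpha_\scP$ agree at one of its points, hence at all of them.

Assume (ii), and take $S$ to be a ball. By the theorem of the fixed part, the invariant classes of $\scP$ form a constant Hodge structure, and its real span contains $\alpha_\scP$. So on a dense subset of $S$, the $W_{\alpha_s}$ are one fixed subspace with one fixed Hodge decomposition. By continuity this is a Hodge substructure, with the same decomposition, for every $s$. By minimality it equals $W_{\alpha_s}$.
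\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli}]
The first statement is Theorem \ref{main}, applied to the inclusion of $W_\alpha$. For the second, $\alpha$ gives a real polarisation of the second cohomology of the fibres. By the theorem of the fixed part, the invariant classes form a constant Hodge structure containing $\alpha$. So $W_\alpha$ is constant.
\end{proof}

\begin{example}\label{k3}
Let $X$ be a K3 surface, and let $\alpha$ be a K\"ahler class lying in no proper rational subspace of $H^2(X,\R)$. By Yau's theorem, $\M$ has dimension $19$ at $(X,\alpha)$. At all nearby points $W_\alpha$ is the whole of $H^2$. By the local Torelli theorem, each $\M_W$ meets this neighbourhood in a countable set. So no polarised family with non-constant moduli map to this neighbourhood comes from a compact family, and the restriction to $\M_W$ in Corollary \ref{moduli} cannot be removed.
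\end{example}

\end{document}
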